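\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{warning}[theorem]{Warning}
  \newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\secref}[1]{\textsection\ref{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\ab}{\mathrm{ab}}

\title{Quandle coverings via orbits and stabilizers}
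\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quandle covering, Galois correspondence, adjoint group,
  non-abelian quandle cohomology}

\begin{document}

\begin{abstract}
  This article gives a short proof of Eisermann's Galois correspondence for
  quandle coverings. A covering of $Q$ is the same as a set over $Q$ with an
  action of the adjoint group, subject to one fixed-point condition that can
  be tested over the base points. The classification of connected coverings
  thus reduces to the orbit--stabilizer theorem, and that of arbitrary
  coverings to induction of group actions. The universal covering and the
  lifting criterion are not needed, and the base quandle may have any number
  of components.

  As an application we recover the classification of extensions and the
  Hurewicz isomorphism. For non-abelian coefficients we show that one must
  either keep base points or take homomorphisms up to conjugacy.
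\end{abstract}

\maketitle

\section{Introduction and outline of results}

\subsection{Motivation and background}

A \emph{quandle}, in the sense of Joyce \cite{Joyce}, is a set $Q$ with a
binary operation $\ast$ such that, for all $a,b,c \in Q$,
\begin{enumerate}
\item[(Q1)] $a \ast a = a$,
\item[(Q2)] the map $x \mapsto x \ast b$ is a permutation of $Q$,
\item[(Q3)] $(a \ast b) \ast c = (a \ast c) \ast (b \ast c)$.
\end{enumerate}
Eisermann introduced coverings to study knot quandles \cite{Eis03}, and later
classified the coverings of every quandle by means of a fundamental group
\cite{Eis14}. His proof follows the topological model. He constructs a
universal covering, verifies its axioms and its universal property, determines
its deck transformations, and proves a lifting criterion. The other coverings
are then obtained as quotients. For a non-connected base the construction is
set up a second time, with the verifications left to the reader.

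We shall see that these steps can be bypassed. For a covering, axioms (Q2) and
(Q3) say precisely that a certain group acts. Axiom (Q1) says that one central
element of each stabilizer acts trivially on the corresponding fibre. Dividing
the stabilizer by this element leaves the fundamental group.

\subsection{Quandle coverings}

We recall the notions of \cite{Eis14}.

\begin{definition}
  A \emph{covering} is a surjective quandle homomorphism
  $p \colon \tilde Q \to Q$ for which $x \ast y$ depends only on $x$ and
  $p(y)$. The coverings of $Q$ form a category $\Cov(Q)$, whose morphisms are
  the quandle homomorphisms commuting with the projections. The elements of
  $\Aut(p)$ are the \emph{deck transformations}.
\end{definition}

\begin{definition}
  The \emph{adjoint group} of $Q$ is
  \[
    \Adj(Q) = \gen{\, e_a \ (a \in Q) \mid
      e_b e_c = e_c e_{b \ast c} \ (b,c \in Q) \,}.
  \]
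  By (Q2) and (Q3) it acts on $Q$ from the right, with $a^{e_b} = a \ast b$.
  The orbits are the \emph{components} of $Q$, and $Q$ is \emph{connected} if
  there is exactly one. Let $\varepsilon \colon \Adj(Q) \to \Z$ send each $e_a$
  to $1$. The \emph{fundamental group} at $a \in Q$ is
  \[
    \pi_1(Q,a) = \{\, g \in \Adj(Q) \mid a^g = a,\ \varepsilon(g) = 0 \,\}.
  \]
\end{definition}

\begin{definition}
  A \emph{well-pointed} quandle $(Q,q)$ has one base point $q_i$ in each of
  its components $Q_i$, $i \in I$. We put
  \[
    \Gamma_i = \pi_1(Q,q_i), \qquad \pi_1(Q,q) = \prod\nolimits_{i \in I} \Gamma_i .
  \]
  A \emph{graded subgroup} is a product of subgroups $K_i \subset \Gamma_i$.
  A covering is \emph{pointed} if a point $\tilde q_i \in p^{-1}(q_i)$ is
  chosen for each $i$, and \emph{well-pointed} if, in addition, each
  $p^{-1}(Q_i)$ is a single component. A well-pointed covering is
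  \emph{galois} if $\Aut(p)$ is transitive on every fibre.
\end{definition}

For connected $Q$ the index $i$ can be ignored, and the well-pointed coverings
are the pointed connected ones.

\subsection{Galois theory}

We prove the following results of \cite{Eis14}, with the two corrections
explained in \secref{sub:Caution}. In all of them $(Q,q)$ is an arbitrary
well-pointed quandle.

\begin{theorem}[Galois correspondence for connected coverings,
  see \secref{sub:Connected}] \label{thm:Connected}
  The assignment $p \mapsto \prod_i K_i$, with
  $K_i = p_* \pi_1(\tilde Q,\tilde q_i)$, is an equivalence from the category
  of well-pointed coverings and pointed morphisms to the category of graded
  subgroups of $\pi_1(Q,q)$ and inclusions. We have
  \[
    \Aut(p) \cong \prod\nolimits_i N_{\Gamma_i}(K_i)/K_i ,
  \]
  and $p$ is galois if and only if each $K_i$ is normal in $\Gamma_i$.
\end{theorem}

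Let $\Act(\pi_1(Q,q))$ be the category of families $(F_i)_{i \in I}$, where
$F_i$ is a non-empty right $\Gamma_i$-set. Its morphisms are the families of
equivariant maps.

\begin{theorem}[Galois correspondence for general coverings,
  see \secref{sub:General}] \label{thm:General}
  The fibre functor $p \mapsto (p^{-1}(q_i))_{i \in I}$ is an equivalence
  $\Cov(Q) \to \Act(\pi_1(Q,q))$. It turns pull-back of coverings into
  restriction of actions.
\end{theorem}

For a \emph{graded group} $\Lambda = \prod_i \Lambda_i$ we write
$\Hom(\pi_1(Q,q),\Lambda) = \prod_i \Hom(\Gamma_i,\Lambda_i)$.
The sets $\Ext$ and $H^2$, and their pointed versions $\Ext_\bullet$ and
$H^2_\bullet$, are defined in Section \ref{sec:Extensions}.

\begin{theorem}[extensions and Hurewicz isomorphism,
  see Section \ref{sec:Extensions}] \label{thm:Hurewicz}
  There are natural bijections
  \begin{align*}
    H^2_\bullet(Q,\Lambda) &\cong \Ext_\bullet(Q,\Lambda)
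      \cong \Hom(\pi_1(Q,q),\Lambda), \\
    H^2(Q,\Lambda) &\cong \Ext(Q,\Lambda)
      \cong \Hom(\pi_1(Q,q),\Lambda)/\text{conjugation by } \Lambda .
  \end{align*}
  If the $\Lambda_i$ are modules over a ring $R$, the two lines agree and are
  isomorphisms of $R$-modules. Moreover, there is a natural graded isomorphism
  $H_2(Q) \cong \bigoplus_i (\Gamma_i)_\ab$.
\end{theorem}

\subsection{Two points of caution} \label{sub:Caution}

Our references to \cite{Eis14} are to the arXiv version, where two statements
need adjusting. First, coverings are surjective, so the sets $F_i$ in Theorem
\ref{thm:General} must be non-empty. The second point is more substantial.

\begin{warning}
  The bijection $\Ext(Q,\Lambda) \cong \Hom(\pi_1(Q,q),\Lambda)$ is stated in
  \cite{Eis14} for all groups $\Lambda$, but its construction involves a choice
  of point in the fibre. It is correct for pointed extensions, and for abelian
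  $\Lambda$. In general it fails: in Example \ref{exm:Transpositions} the two
  sides have $2$ and $4$ elements.
\end{warning}

\subsection{Related work}

The ingredients of our proof are old. Eisermann already shows that $\Adj(Q)$
acts on each covering and that covering morphisms are equivariant
\cite[\textsection\textsection 2, 4]{Eis14}. He also points out the parallel
with groupoid coverings \cite[\textsection 8]{Eis14}. Building a quandle from a
group action is the idea behind augmented quandles and racks
\cite{Joyce,FR}, and sets with an action of the adjoint group give coverings
of the rack space \cite{FRS}.

The description of quandles by cosets goes back to Joyce
\cite[\textsection 7]{Joyce}. It has been refined by Hulpke, Stanovsk\'y and
Vojt\v{e}chovsk\'y \cite{HSV} and by Darn\'e \cite{Darne}. Bonatto and
Vojt\v{e}chovsk\'y \cite{BV} note that nested subgroups give coverings of coset
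quandles. Our contribution is to use Proposition \ref{prop:Dictionary} as an
exact description of $\Cov(Q)$, and to read the whole classification off from
it.

A different approach was developed by Even \cite{Even} and Renaud
\cite{Renaud}, who place the theory within Janelidze's categorical Galois
theory. This requires an admissible adjunction, the identification of its
central extensions with coverings, and a weakly universal covering. None of
these is used here.

For abelian coefficients, Etingof and Gra\~na \cite{EG} express the second rack
cohomology as a first group cohomology. Garc\'ia Iglesias and Vendramin
\cite{GIV} combine this with the inflation--restriction sequence to reprove
Eisermann's formula for $H_2$ of a finite connected quandle. Our Lemma
\ref{lem:Induction} is the familiar counterpart, for sets, of Shapiro's lemma.
The passage between extensions and cocycles is standard
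\cite{AG,CENS,Eis03}, and the cycles of \secref{sub:Hurewicz} are the edge
paths of \cite[\textsection 9]{Eis14}, see also \cite{LM}.

\subsection{How this article is organized}

Section \ref{sec:Definitions} determines the stabilizers in the adjoint group,
and Section \ref{sec:Category} translates coverings into group actions.
Sections \ref{sec:Connected} and \ref{sec:General} deduce Theorems
\ref{thm:Connected} and \ref{thm:General}, independently of each other.
Section \ref{sec:Extensions} treats extensions and (co)homology. No result on
quandles is assumed.

\section{Definitions and elementary properties} \label{sec:Definitions}

\begin{notation}
  We write $G = \Adj(Q)$. The stabilizer of $q_i$ in $G$ is denoted by $G_i$,
  and $z_i = e_{q_i}$. Deck transformations and coefficient groups act on the
  left, all other groups on the right.
\end{notation}

\subsection{Stabilizers in the adjoint group}

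\begin{lemma} \label{lem:Stabilizer}
  For all $a \in Q$ and $g \in G$ we have
  \begin{equation} \label{eq:Conjugation}
    e_{a^g} = g^{-1} e_a g .
  \end{equation}
  The stabilizer of $a$ is the direct product $\pi_1(Q,a) \times \gen{e_a}$.
  In particular, $G_i = \Gamma_i \times \gen{z_i}$.
\end{lemma}

\begin{proof}
  The elements $g$ that satisfy \eqref{eq:Conjugation} for all $a$ form a
  subgroup, which contains the generators by the defining relations.
  The element $e_a$ lies in the stabilizer of $a$ by (Q1), and is central in it
  by \eqref{eq:Conjugation}. Since $\varepsilon(e_a) = 1$, it generates a
  complement to the kernel of $\varepsilon$ in this stabilizer.
\end{proof}

A quandle homomorphism $f \colon X \to Q$ induces
$f_* \colon \Adj(X) \to \Adj(Q)$, $e_x \mapsto e_{f(x)}$. This map preserves
$\varepsilon$ and satisfies $f(x^g) = f(x)^{f_* g}$, as one sees on generators.
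It therefore sends $\pi_1(X,x)$ into $\pi_1(Q,f(x))$.

\subsection{Orbits}

We use the orbit--stabilizer theorem in the following form, valid for every
group $G$.
\begin{enumerate}
\item[(O1)] A transitive $G$-set with base point is isomorphic to
  $S \backslash G$, where $S$ is the stabilizer of the base point.
\item[(O2)] Given a point $y$ of a $G$-set $Y$, an equivariant map
  $S \backslash G \to Y$ with $S \mapsto y$ exists if and only if $S$ fixes
  $y$. It is then unique, namely $Sg \mapsto y^g$.
\item[(O3)] The automorphisms of the $G$-set $S \backslash G$ are the maps
  $Sg \mapsto Sng$ with $n \in N_G(S)$. They form the group $N_G(S)/S$.
\end{enumerate}

\section{The category of quandle coverings} \label{sec:Category}

\subsection{Coverings as group actions}

\begin{proposition} \label{prop:Dictionary}
  Let $p \colon \tilde Q \to Q$ be a surjective map from a set $\tilde Q$.
  The formula $x \ast y = x^{e_{p(y)}}$ defines a bijection between
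  \begin{enumerate}
  \item the quandle structures on $\tilde Q$ for which $p$ is a covering, and
  \item the actions of $G$ on $\tilde Q$ for which $p$ is equivariant and
    \begin{equation} \label{eq:Fix}
      x^{e_{p(x)}} = x \quad\text{for all } x \in \tilde Q .
    \end{equation}
  \end{enumerate}
  A map over $Q$ between two coverings is a covering morphism if and only if
  it is $G$-equivariant.
\end{proposition}

\begin{proof}
  Since $p$ is surjective, an operation for which $x \ast y$ depends only on
  $x$ and $p(y)$ is the same as a family of maps
  $\sigma_b \colon \tilde Q \to \tilde Q$, $b \in Q$, with
  $x \ast y = x\sigma_{p(y)}$. The conditions on $\ast$ translate as follows,
  where the third line assumes the first:
  \begin{align*}
    p \text{ respects } \ast &\iff p(x\sigma_b) = p(x) \ast b, \\
    \text{(Q2)} &\iff \text{each } \sigma_b \text{ is bijective}, \\
    \text{(Q3)} &\iff \sigma_b \sigma_c = \sigma_c \sigma_{b \ast c}, \\
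    \text{(Q1)} &\iff x\sigma_{p(x)} = x .
  \end{align*}
  The middle two lines say that $e_b \mapsto \sigma_b$ is an action of $G$.
  The first says that $p$ is equivariant, and the last is \eqref{eq:Fix}.
  Finally, for a map $\phi$ over $Q$, the equation
  $\phi(x \ast y) = \phi(x) \ast \phi(y)$ reads
  $\phi(x^{e_b}) = \phi(x)^{e_b}$ with $b = p(y)$.
\end{proof}

In particular, the components of a covering quandle are its $G$-orbits.
Condition \eqref{eq:Fix} need only be tested once on each orbit:

\begin{lemma} \label{lem:Invariance}
  Let $p \colon \tilde Q \to Q$ be a map of $G$-sets. If $x^{e_{p(x)}} = x$
  holds for one point $x$, then it holds on the whole orbit of $x$.
\end{lemma}

\begin{proof}
  By \eqref{eq:Conjugation} we have $g \, e_{p(x^g)} = e_{p(x)} \, g$.
  Apply both sides to $x$.
\end{proof}

\subsection{Induced maps and pull-backs}

\begin{lemma} \label{lem:Image}
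  For every covering $p \colon \tilde Q \to Q$ and every $y \in \tilde Q$, the
  group $p_* \pi_1(\tilde Q,y)$ is the stabilizer of $y$ in $\pi_1(Q,p(y))$.
\end{lemma}

\begin{proof}
  The map $p_* \colon \Adj(\tilde Q) \to G$ is surjective and preserves
  $\varepsilon$. We have $x^\gamma = x^{p_* \gamma}$ for all $x \in \tilde Q$
  and $\gamma \in \Adj(\tilde Q)$, because this holds for generators.
  Hence $\pi_1(\tilde Q,y)$ is the full preimage of that stabilizer.
\end{proof}

The \emph{pull-back} of $p$ along a homomorphism $f \colon X \to Q$ is the
subquandle $\{ (x,y) \mid f(x) = p(y) \}$ of $X \times \tilde Q$. It is a
covering of $X$, and a check on generators gives
\begin{equation} \label{eq:Pullback}
  (x,y)^g = (x^g, y^{f_* g}) \quad\text{for } g \in \Adj(X).
\end{equation}

\section{Classification of connected coverings} \label{sec:Connected}

\subsection{Galois correspondence} \label{sub:Connected}

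\begin{proof}[Proof of Theorem \ref{thm:Connected}]
  By Proposition \ref{prop:Dictionary} and (O1), a well-pointed covering is a
  $G$-set $\bigsqcup_i S_i \backslash G$, where $S_i$ is the stabilizer of
  $\tilde q_i$. We determine which families of subgroups $S_i$ occur.
  By (O2), a pointed equivariant map to $Q$ exists if and only if
  $S_i \subset G_i$ for all $i$, and it is then unique and surjective.
  By Lemma \ref{lem:Invariance}, condition \eqref{eq:Fix} holds if and only if
  $z_i \in S_i$ for all $i$. The requirement is therefore
  \[
    \gen{z_i} \subset S_i \subset G_i = \Gamma_i \times \gen{z_i} .
  \]
  This means that $S_i = K_i \times \gen{z_i}$ for a unique subgroup
  $K_i \subset \Gamma_i$, and Lemma \ref{lem:Image} shows that
  $K_i = p_* \pi_1(\tilde Q,\tilde q_i)$. By (O2) again, a pointed morphism
  between two such coverings exists if and only if $K_i \subset K_i'$ for all
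  $i$, and it is then unique. This proves the equivalence.

  The automorphism $S_i g \mapsto S_i n g$ of (O3) commutes with $p$ if and
  only if $n \in G_i$. Hence $\Aut(p)$ is the product of the groups
  $N_{G_i}(S_i)/S_i \cong N_{\Gamma_i}(K_i)/K_i$. The fibre over $q_i^g$ is
  $\{ S_i h g \mid h \in G_i \}$. So $\Aut(p)$ is transitive on it if and only
  if $N_{G_i}(S_i) = G_i$, that is, $K_i$ is normal in $\Gamma_i$.
\end{proof}

\begin{remark}
  Explicitly, the covering associated with $\prod_i K_i$ is the coset quandle
  $\bigsqcup_i S_i \backslash G$ with
  $S_i g \ast S_j h = S_i \, g h^{-1} z_j h$ and $p(S_i g) = q_i^g$.
\end{remark}

\subsection{The universal covering and the lifting criterion}

\begin{corollary}[universal covering]
  The covering $\bigsqcup_i \gen{z_i} \backslash G \to Q$ admits a unique
  pointed morphism to every pointed covering of $(Q,q)$. Its group of deck
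  transformations is $\pi_1(Q,q)$.
\end{corollary}

\begin{proof}
  This is the case $K_i = \{1\}$. In any covering, $z_i$ fixes the fibre over
  $q_i$ pointwise by \eqref{eq:Fix}, so (O2) applies.
\end{proof}

Representing each coset by its unique element in $\ker\varepsilon$ yields the
model constructed in \cite[\textsection\textsection 5, 7]{Eis14}.

\begin{corollary}[lifting criterion]
  Let $p \colon \tilde Q \to Q$ be a covering, let $(X,(x_j))$ be a
  well-pointed quandle, and let $f \colon X \to Q$ be a homomorphism. Choose
  $y_j \in p^{-1}(f(x_j))$. There is at most one homomorphism
  $\tilde f \colon X \to \tilde Q$ with $p \tilde f = f$ and
  $\tilde f(x_j) = y_j$. It exists if and only if
  $f_* \pi_1(X,x_j) \subset p_* \pi_1(\tilde Q,y_j)$ for all $j$.
\end{corollary}

\begin{proof}
  Let $\Adj(X)$ act on $\tilde Q$ and $Q$ through $f_*$. A map $\tilde f$ with
  $p \tilde f = f$ is a homomorphism if and only if it is equivariant.
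  Conversely, an equivariant map with $x_j \mapsto y_j$ satisfies
  $p \tilde f = f$. By (O2) such a map is unique, and it exists if and only if
  the stabilizer $\pi_1(X,x_j) \times \gen{e_{x_j}}$ fixes $y_j$ for all $j$.
  The second factor does so by \eqref{eq:Fix}, and Lemma \ref{lem:Image} gives
  the stated condition for the first.
\end{proof}

\section{Classification of non-connected coverings} \label{sec:General}

\subsection{Induced actions}

The following classical lemma uses only that $Q$ is a $G$-set with orbit
representatives $q_i$.

\begin{lemma} \label{lem:Induction}
  Taking the fibres over the $q_i$ is an equivalence from the category of
  $G$-sets with an equivariant map to $Q$ to the category of families $(F_i)$
  of $G_i$-sets.
\end{lemma}

\begin{proof}
  Given $(F_i)$, let $X$ be the disjoint union of the sets $F_i \times G$
  modulo $(x^h,g) \sim (x,hg)$ for $h \in G_i$. Put $[x,g]^k = [x,gk]$ and
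  $p[x,g] = q_i^g$. Then $x \mapsto [x,1]$ is a $G_i$-equivariant bijection
  from $F_i$ onto $p^{-1}(q_i)$.

  If the $F_i$ are the fibres of an equivariant map $Y \to Q$, then
  $[x,g] \mapsto x^g$ is an equivariant map $X \to Y$ over $Q$. It is
  bijective over each $q_i$, hence over each $q_i^g$. Both bijections are
  natural, so the two constructions are quasi-inverse.
\end{proof}

\subsection{Galois correspondence} \label{sub:General}

\begin{proof}[Proof of Theorem \ref{thm:General}]
  By Proposition \ref{prop:Dictionary}, $\Cov(Q)$ is the full subcategory of
  those $G$-sets over $Q$ for which $p$ is surjective and \eqref{eq:Fix} holds.
  Apply Lemma \ref{lem:Induction}. Surjectivity means that each $F_i$ is
  non-empty. By Lemma \ref{lem:Invariance}, condition \eqref{eq:Fix} means that
  each $z_i$ acts trivially on $F_i$. Since
  $G_i = \Gamma_i \times \gen{z_i}$, a $G_i$-set on which $z_i$ acts trivially
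  is the same as a $\Gamma_i$-set. The assertion on pull-backs is
  \eqref{eq:Pullback}.
\end{proof}

\section{Extensions and cohomology} \label{sec:Extensions}

We prove Theorem \ref{thm:Hurewicz} in three steps. Throughout,
$\Lambda = \prod_i \Lambda_i$ is a graded group. Ordinary coefficients are the
special case where all $\Lambda_i$ are equal.

\subsection{Classification of extensions}

\begin{definition}
  An \emph{extension} of $Q$ by $\Lambda$ is a surjective quandle homomorphism
  $p \colon \tilde Q \to Q$, together with a left action of each $\Lambda_i$
  on $p^{-1}(Q_i)$, such that:
  \begin{enumerate}
  \item[(E1)] $(\lambda x) \ast y = \lambda(x \ast y)$ and
    $x \ast (\lambda y) = x \ast y$ for all $\lambda \in \Lambda$, where
    $\Lambda$ acts through its factors;
  \item[(E2)] $\Lambda_i$ acts freely and transitively on each fibre over $Q_i$.
  \end{enumerate}
  We denote by $\Ext(Q,\Lambda)$ the set of extensions up to equivariant
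  isomorphism over $Q$. Requiring base points $\tilde q_i \in p^{-1}(q_i)$,
  preserved by the isomorphisms, defines $\Ext_\bullet(Q,\Lambda)$.
\end{definition}

\begin{proposition} \label{prop:Monodromy}
  The equations $\tilde q_i^{\,g} = h_i(g) \, \tilde q_i$, $g \in \Gamma_i$,
  define a bijection $\Ext_\bullet(Q,\Lambda) \to \Hom(\pi_1(Q,q),\Lambda)$.
  It induces a bijection from $\Ext(Q,\Lambda)$ to the set of conjugacy classes
  of such homomorphisms.
\end{proposition}

\begin{proof}
  An extension is the same as a covering with a graded action of $\Lambda$ by
  deck transformations that is free and transitive on each fibre. It suffices
  to require this of the fibres $F_i = p^{-1}(q_i)$, since $G$ carries them
  onto all the others and commutes with $\Lambda$. By Theorem
  \ref{thm:General}, extensions thus correspond to families of
  $\Gamma_i$-sets $F_i$ with a commuting, free and transitive action of
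  $\Lambda_i$.

  A base point identifies $F_i$ with $\Lambda_i$. The right actions of
  $\Gamma_i$ commuting with left multiplication are precisely
  $u^g = u \, h_i(g)$ with $h_i \in \Hom(\Gamma_i,\Lambda_i)$.
  The $\Lambda_i$-equivariant bijections of $\Lambda_i$ are the maps
  $u \mapsto u\mu$. Such a map intertwines the actions given by $h_i$ and
  $h_i'$ if and only if $h_i' = \mu^{-1} h_i \, \mu$, and it preserves the
  base point if and only if $\mu = 1$.
\end{proof}

\begin{example}[transpositions] \label{exm:Transpositions}
  Let $Q$ be the connected quandle of transpositions in the symmetric group
  $\mathfrak{S}_4$, with $a \ast b = b^{-1}ab$ and $q = (12)$. We check the
  value of $\pi_1(Q,q)$ given in \cite[\textsection 1]{Eis14}.
  Each $e_a^2$ acts trivially on $Q$, so by \eqref{eq:Conjugation} it is a
  central element $w$, independent of $a$. The quotient $G/\gen{w}$ is
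  generated by $e_{(12)}, e_{(23)}, e_{(34)}$, which satisfy the Coxeter
  relations. Thus the natural map $G \to \mathfrak{S}_4$ has kernel $\gen{w}$.
  As $\varepsilon(w) = 2$, it maps $\ker\varepsilon$ isomorphically onto the
  alternating group, whence $\pi_1(Q,q) \cong \{1,(12)(34)\}$.

  For $\Lambda = \mathfrak{S}_3$ there are four homomorphisms
  $\pi_1(Q,q) \to \Lambda$. They form two conjugacy classes, so
  $\Ext(Q,\Lambda)$ has two elements.
\end{example}

\subsection{Non-abelian graded cohomology}

\begin{definition}
  A \emph{$2$-cocycle} is a family of elements $f(a,b) \in \Lambda_i$, for
  $a \in Q_i$ and $b \in Q$, such that
  \[
    f(a,a) = 1, \qquad
    f(a,b) \, f(a \ast b,c) = f(a,c) \, f(a \ast c, b \ast c).
  \]
  The set $H^2(Q,\Lambda)$ is obtained by identifying $f$ and $f'$ whenever
  \begin{equation} \label{eq:Cohomologous}
    f'(a,b) = t(a)^{-1} f(a,b) \, t(a \ast b)
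  \end{equation}
  for some map $t$ with $t(Q_i) \subset \Lambda_i$. Allowing only maps with
  $t(q_i) = 1$ for all $i$ defines $H^2_\bullet(Q,\Lambda)$.
\end{definition}

\begin{proposition} \label{prop:Cocycles}
  There are bijections $H^2(Q,\Lambda) \cong \Ext(Q,\Lambda)$ and
  $H^2_\bullet(Q,\Lambda) \cong \Ext_\bullet(Q,\Lambda)$. These bijections,
  and those of Proposition \ref{prop:Monodromy}, are natural in $(Q,q)$ and
  $\Lambda$. They are $R$-linear if the $\Lambda_i$ are $R$-modules.
\end{proposition}

\begin{proof}
  A set-theoretic section through the base points identifies an extension with
  $\bigsqcup_i \Lambda_i \times Q_i$, pointed by the $(1,q_i)$. On this set,
  the operations compatible with $p$ and (E1) are those of the form
  \begin{equation} \label{eq:Twisted}
    (u,a) \ast (v,b) = \bigl( u f(a,b), \, a \ast b \bigr).
  \end{equation}
  Here (Q2) always holds, while (Q1) and (Q3) are the two cocycle conditions.
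  Call the resulting extension $E_f$. The equivariant maps $E_f \to E_{f'}$
  over $Q$ are $(u,a) \mapsto (u \, t(a),a)$. Such a map is a homomorphism if
  and only if \eqref{eq:Cohomologous} holds, and is pointed if and only if all
  $t(q_i) = 1$. This proves the bijections.

  Let $h_f$ be the homomorphism attached to $E_f$ by Proposition
  \ref{prop:Monodromy}. The pull-back of $E_f$ along a pointed homomorphism
  $\phi$ is $E_{f \circ (\phi \times \phi)}$, and it yields $h_f \circ \phi_*$
  by \eqref{eq:Pullback}. The push-forward along
  $\psi \colon \Lambda \to \Lambda'$ is $E_{\psi f}$, and $h_{\psi f} = \psi h_f$
  because $(u,a) \mapsto (\psi(u),a)$ is a pointed covering morphism.
  This proves naturality.

  For modules, scalars act on $\Ext$ by push-forward, and addition is the
  fibre product over $Q$ modulo $(\lambda x,y) \sim (x,\lambda y)$. The map
  $((u,a),(u',a)) \mapsto (u+u',a)$ identifies the sum of $E_f$ and $E_{f'}$
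  with $E_{f+f'}$. It is a pointed covering morphism on the fibre product, so
  $h_{f+f'} = h_f + h_{f'}$.
\end{proof}

\subsection{The Hurewicz isomorphism} \label{sub:Hurewicz}

Let $C_n$ be the free abelian group on $Q^n$ modulo the tuples with two equal
neighbouring entries. Up to an overall sign, the differentials defining quandle
homology \cite{CJKLS} in low degrees are
\[
  \partial(a,b) = (a \ast b) - (a), \qquad
  \partial(a,b,c) = (a,b) + (a \ast b,c) - (a,c) - (a \ast c,b \ast c).
\]
The complex $C_3 \to C_2 \to C_1$ is the direct sum of the subcomplexes
$C^{(i)}$ spanned by the tuples with first entry in $Q_i$. Accordingly
$H_2(Q) = \bigoplus_i H_2(C^{(i)})$.

Write $g \in \Gamma_i$ as a word $e_{b_1}^{\pm 1} \cdots e_{b_n}^{\pm 1}$, and
let $a_k$ be the image of $q_i$ under the first $k$ letters. Let $c_g$ be the
sum of the terms $(a_{k-1},b_k)$ for the positive letters and $-(a_k,b_k)$ for
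the negative ones. The $k$th term has boundary $(a_k) - (a_{k-1})$, and
$a_0 = a_n = q_i$, so $c_g$ is a cycle in $C^{(i)}$.

\begin{proposition} \label{prop:Homology}
  The map $g \mapsto [c_g]$ is well defined and induces a natural isomorphism
  $(\Gamma_i)_\ab \to H_2(C^{(i)})$.
\end{proposition}

\begin{proof}
  Let $A$ be an abelian group. Take $\Lambda_i = A$ and all other $\Lambda_j$
  trivial, so that $H^2(Q,\Lambda) = H^2(\Hom(C^{(i)},A))$. For a complex of
  free abelian groups with free $H_1$, the universal coefficient theorem
  \cite[Theorem 3.2]{Hatcher} says that evaluation identifies $H^2$ with
  $\Hom(H_2,A)$. It applies because $H_1(C^{(i)}) = \Z$. Together with the
  preceding propositions we obtain
  \[
    \Hom(H_2(C^{(i)}),A) \cong H^2(Q,\Lambda) \cong \Hom((\Gamma_i)_\ab,A),
  \]
  naturally in $A$. By Yoneda's lemma this is composition with an isomorphism
  $\eta \colon (\Gamma_i)_\ab \to H_2(C^{(i)})$. Thus
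  $f(\eta(g)) = h_f(g)$ for every cocycle $f$.

  On the other hand, applying the letters of $g$ to $(0,q_i) \in E_f$ gives
  $h_f(g) = f(c_g)$, by \eqref{eq:Twisted}. Choosing $f$ to induce the identity
  of $A = H_2(C^{(i)})$, we find $\eta(g) = [c_g]$. This formula commutes with
  pointed quandle homomorphisms.
\end{proof}

Propositions \ref{prop:Monodromy}, \ref{prop:Cocycles} and
\ref{prop:Homology} together prove Theorem \ref{thm:Hurewicz}.

\end{document}
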